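# A short proof of the enveloping space theorem for conformally flat spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smaï proved that a simply connected, globally hyperbolic, conformally flat spacetime and all its Cauchy extensions embed as causally convex subsets of one "enveloping space". We give a short proof, based on one formula for the embeddings and one lemma on lifting causal curves. The same two tools show that conformal maps into a maximal spacetime extend across Cauchy extensions. This replaces the longest part of the known argument, namely the construction of maximal extensions without simple connectivity and the proof that they respect inclusion.

## 1. Introduction

All spacetimes are conformally flat, of a fixed dimension $n\ge3$. "GH" means globally hyperbolic. "Maximal" means maximal among conformally flat Cauchy extensions, also called $\mathcal C_0$-maximal. Definitions are in §2.

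**Theorem A** (Smaï). *Let $M$ be a simply connected GH spacetime. There is a spacetime $E$ with the following properties.*

1. *$E=B\times\mathbb R$, with timelike fibres, where $B$ is a conformally flat Riemannian manifold diffeomorphic to every smooth spacelike Cauchy hypersurface of $M$.*
2. *$M$ embeds conformally in $E$ as a causally convex open set.*
3. *This embedding extends to a conformal embedding of every Cauchy extension of $M$, with causally convex open image. The maximal extension of $M$ is the Cauchy development in $E$ of any Cauchy hypersurface of $M$.*

*The same holds if $M$ is only assumed to be developable.*

**Theorem B** (Rossi Salvemini). *Every GH spacetime $V$ has a maximal Cauchy extension $\widehat V$, unique up to conformal diffeomorphism.*

**Theorem C** (Smaï). *If $U$ is a causally convex open subset of a GH spacetime $V$, then $\widehat U$ embeds conformally in $\widehat V$ as a causally convex open set.*

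### Previous proofs

Rossi Salvemini [R2] proved Theorem B using Zorn's lemma, following Choquet-Bruhat and Geroch [CG]. For the Einstein equations, Sbierski [Sb] and Wong [W] replaced Zorn's lemma by gluing constructions.

Smaï [Sm1] proved Theorems A and C and gave a constructive proof of Theorem B. That proof of B uses three results of Rossi Salvemini [R1, R2]:

- points are determined by their shadows on a noncompact Cauchy hypersurface;
- the developing map is injective on pasts of points;
- maximal spacetimes with conjugate points are finite quotients of the universal Einstein universe.

Smaï later simplified the proofs of the last two results [Sm2]. I know of no proof of A or C other than that of [Sm1].

### What is new

The space $E$ and the use of the vertical vector field of the Einstein universe are Smaï's. The contribution here is a shorter proof, which uses no result of [R1, R2, Sm1, Sm2]. The table compares it with the arXiv version of [Sm1].

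| Step | In [Sm1, §§4.2, 5, 6] | Here |
|---|---|---|
| Defining $E$ | A leaf space, a fibre product, and a proof of triviality | The product $S\times\mathbb R$ |
| Acausality of the Cauchy hypersurface in $E$ | Separation of $E$, and [ON, Lemmas 14.42, 14.45] | An explicit function increases along causal curves |
| Embedding an extension $W$ | A second space $E(W)$ and an isomorphism with $E(M)$, using [R2, Lemma 8] | One formula for all $W$ |
| Injectivity, causal convexity, inclusion in the development | Three arguments | Lemma 1 |
| Theorem B | The three results above, Brouwer's theorem, and a separate compact case | An extension property, and averaging a vector field |
| Theorem C | The simply connected case, then stabilisers and coverings | The extension property and Lemma 1 |

The extension property is the following statement, which I have not found in the literature. Call a spacetime $N$ **absorbing** if, for every Cauchy extension $U\subset W$, every conformal local diffeomorphism $U\to N$ extends to a conformal local diffeomorphism $W\to N$.

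**Theorem D.** *A GH spacetime is maximal if and only if it is absorbing. Consequently, every conformal local diffeomorphism $U\to V$ between GH spacetimes extends uniquely to one $\widehat U\to\widehat V$.*

Neither injectivity nor causal convexity is assumed here. A related functoriality, for causally convex embeddings in dimension two, appears in [BGS].

## 2. Conventions and standard facts

Spacetimes are connected and time-oriented. Orientability plays no role. A *conformal map* is a local diffeomorphism preserving the conformal class and the time orientation. Maps reversing the time orientation are covered by reversing that of the target.

The model is the universal Einstein universe
$$X=(\mathbb S^{n-1}\times\mathbb R,\ \sigma-dt^2),$$
where $\sigma$ is the round metric. A spacetime is *developable* if it admits a conformal map to $X$.

Causal curves are future-directed continuous causal curves, as in [BEE]. They can be concatenated, and endpoints can be added to them. A curve on an open interval is *inextendible* if it has no limit at either end. Maximal integral curves of a timelike vector field are inextendible. Hence every point, and every causal curve, is contained in an inextendible causal curve. We count intersections of a curve with a set by parameter values.

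A set is *acausal* if no causal curve meets it twice. It is *causally convex* if it contains every causal curve joining two of its points. A *Cauchy hypersurface* is a topological hypersurface met exactly once by every inextendible causal curve. A spacetime is GH if and only if it has one [Ge].

The *Cauchy development* $\mathcal C_N(P)$ of $P\subset N$ is the set of points $p$ such that every inextendible causal curve of $N$ through $p$ meets $P$. Directly from the definition,
$$P\subset\mathcal C_N(Q)\quad\Longrightarrow\quad \mathcal C_N(P)\subset\mathcal C_N(Q).\tag{1}$$

A *Cauchy extension* of $U$ is a conformal embedding $U\subset W$ such that some Cauchy hypersurface of $U$ is a Cauchy hypersurface of $W$. We will see that "some" is equivalent to "every". A GH spacetime $U$ is *maximal* if $W=U$ for all its Cauchy extensions.

We use four standard facts.

**(F1) Liouville's theorem and the developing map** [F; Go, Ch. 5]. Two conformal maps $W\to N$ that agree on a nonempty open set are equal. If $W$ is simply connected, every conformal map from a connected open subset of $W$ to $X$ extends to $W$. In particular, $W$ is then developable.

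**(F2) Smooth Cauchy hypersurfaces** [BS]. Every GH spacetime has a smooth spacelike Cauchy hypersurface.

**(F3) Retraction along a flow** [Ge; ON, Prop. 14.31]. Let $S$ be a smooth spacelike Cauchy hypersurface of $W$, and let $T$ be a timelike vector field on $W$. Let $r(p)$ be the point where the integral curve of $T$ through $p$ meets $S$. Then $r:W\to S$ is a smooth deformation retraction. Indeed, the flow of $T$ is a bijective local diffeomorphism from its domain in $S\times\mathbb R$ onto $W$. In particular, $r$ maps any other smooth spacelike Cauchy hypersurface diffeomorphically onto $S$.

**(F4) Limit curves** [BEE, Lemma 14.2]. Let $c_i:\mathbb R\to N$ be inextendible causal curves, parametrised by arclength for a complete Riemannian metric, with $c_i(0)\to p$. Then a subsequence converges uniformly on compact sets to an inextendible causal curve through $p$.

## 3. Counting lifts

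The next lemma adapts to non-injective maps the argument for causal convexity in [Sm1, §4.2]. A similar automatic injectivity, for isometric immersions of developments, appears in [Sb].

**Lemma 1.** *Let $F:W\to N$ be a conformal map and $S$ a Cauchy hypersurface of $W$.*

*(a) $F(W)\subset\mathcal C_N(F(S))$.*

*(b) If $F|_S$ is injective and $F(S)$ is acausal, then $F$ is an embedding with causally convex open image.*

*Proof.* Let $c:I\to N$ be an inextendible causal curve. Since $F$ is a local diffeomorphism, whenever $F(w)=c(s)$ there is a unique maximal lift $\tilde c:J\to W$ of $c$ with $\tilde c(s)=w$. Here $J\subset I$ is an open interval.

This lift is inextendible. Indeed, if it had a limit $w'$ at an end of $J$, then $c$ would have the limit $F(w')$ there. That end would therefore lie in $I$, and a local inverse of $F$ at $w'$ would prolong the lift. So every maximal lift meets $S$, which proves (a).

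In case (b), $c$ meets $F(S)$ at no more than one parameter value. At that value, all maximal lifts pass through the same point of $S$. Hence **$c$ has at most one maximal lift**. It follows that each point of $c$ has at most one preimage, and that $c^{-1}(F(W))$ is an interval. As $c$ is arbitrary, $F$ is injective and $F(W)$ is causally convex. ∎

Apply (b) to a Cauchy extension $U\subset W$. It shows that $U$ is causally convex in $W$, so each inextendible causal curve of $W$ meets $U$ in exactly one inextendible causal curve of $U$. Thus *every* Cauchy hypersurface of $U$ is one of $W$. Consequently Cauchy extensions compose, and by (F2) and (F3) they are homotopy equivalences.

**Corollary 2.** *Let $N$ be a Cauchy extension of $M$. Suppose that every Cauchy extension $W$ of $M$ admits a conformal map $F:W\to N$ equal to the identity on $M$. Then $N$ is a maximal Cauchy extension of $M$, and the only one up to conformal diffeomorphism.*

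*Proof.* By Lemma 1(b), each such $F$ is an embedding, and it makes $N$ a Cauchy extension of $W$. If $W$ is maximal, $F$ is therefore onto. This gives uniqueness.

If $W$ is a Cauchy extension of $N$, then $F$ is the identity on $N$ by (F1). Since $F:W\to N$ is injective, $W=N$. This gives maximality. ∎

## 4. Proof of Theorem A

**The space.** Choose a conformal map $D=(\xi,\theta):M\to\mathbb S^{n-1}\times\mathbb R$ and a smooth spacelike Cauchy hypersurface $S$ of $M$. Put $\varphi=\xi|_S$ and $h=\theta|_S$.

Since $S$ is spacelike, $\varphi^*\sigma-dh^2$ is positive definite. Hence $k=\varphi^*\sigma$ is a Riemannian metric on $S$, the map $\varphi$ is a local isometry to the sphere, and $|dh|_k<1$. Define
$$B=(S,k),\qquad E=(B\times\mathbb R,\ k-dt^2),\qquad \Phi=\varphi\times\mathrm{id}:E\to X.$$
The map $\Phi$ is a local isometry, so $E$ is conformally flat. Together with (F3), this gives assertion 1.

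Let $A\subset E$ be the graph of $h$, and put $\Omega=\mathcal C_E(A)$. The set $A$ is the zero set of
$$\tau(x,t)=t-h(x).$$
A future causal vector $(v,a)$ satisfies $a>0$ and $|v|_k\le a$, so $d\tau(v,a)=a-dh(v)>0$. Thus $\tau$ increases strictly along causal curves, and $A$ is acausal.

**The embeddings.** Let $W$ be any Cauchy extension of $M$, possibly $M$ itself. It is simply connected, so $D=(\xi,\theta)$ extends to $W$. Let $r:W\to S$ be the retraction along the timelike vector field $D^*\partial_t$, and set
$$j_W=(r,\theta):W\longrightarrow B\times\mathbb R.\tag{2}$$

The map $\xi$ is constant along this vector field, so $\varphi\circ r=\xi$. That is, $\Phi\circ j_W=D$, and therefore $j_W$ is conformal. On $S$ it is the bijection $x\mapsto(x,h(x))$ onto $A$. By Lemma 1, $j_W$ is an embedding whose image is open, causally convex and contained in $\Omega$.

Moreover $j_W|_M=j_M$, because the integral curves in $M$ already meet $S$. This proves assertion 2 and the first sentence of assertion 3. We identify $M$ with $j_M(M)$, and so $S$ with $A$.

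**The maximal extension.** By Lemma 3(a) below, $\Omega$ is a Cauchy extension of $M$. By Corollary 2, applied to the maps $j_W$, it is the maximal one.

If $S'$ is any Cauchy hypersurface of $M$, Lemma 1(a) gives $A\subset\mathcal C_E(S')$ and $S'\subset\mathcal C_E(A)$. By (1), $\mathcal C_E(S')=\Omega$. ∎

The developable case is settled after Lemma 4.

Since $A$ is acausal, the next lemma is textbook causality theory [ON, 14.38, 14.40, 14.43], and [Sm1] likewise quotes part (a). The function $\tau$ gives a short proof, so we include it.

**Lemma 3.** *(a) $\Omega$ is open and connected, and $A$ is a Cauchy hypersurface of $\Omega$.*

*(b) For each compact $K\subset\Omega$ there is a compact $L\subset A$ containing every point of $A$ that lies on a causal curve meeting $K$.*

*Proof.* We claim that for each $p\in\Omega$ there are a neighbourhood $O$ of $p$ in $E$ and a compact $L\subset A$ such that every inextendible causal curve of $E$ meeting $O$ meets $L$.

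Suppose not, and let $L_1\subset L_2\subset\cdots$ be compact subsets of $A$ whose interiors in $A$ cover $A$. There are inextendible causal curves $c_i$ missing $L_i$, with $c_i(0)\to p$. By (F4) we may assume that they converge to an inextendible causal curve $c$ through $p$.

This curve meets $A$, so $\tau(c(s))<0<\tau(c(s'))$ for some $s<s'$. For large $i$ the same inequalities hold for $c_i$, and $c_i([s,s'])$ lies in a fixed compact set $Q$. So $c_i$ meets $Q\cap A$, which lies in $L_i$ for large $i$. This contradiction proves the claim.

The claim shows that $\Omega$ is open. Covering $K$ by finitely many sets $O$ gives (b), since a causal curve meets $A$ at most once.

Now suppose that an inextendible causal curve of $\Omega$ misses $A$. Any endpoint it has in $E$ lies outside $\Omega$, hence on an inextendible causal curve of $E$ missing $A$. At each such endpoint, attach the appropriate half of that curve. The result is an inextendible causal curve of $E$ that meets $\Omega$ and misses $A$, which is impossible.

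So $A$ is a Cauchy hypersurface of $\Omega$. Since $A$ is connected, so is $\Omega$. ∎

## 5. The extension property

A curve in a covering space is inextendible exactly when its projection is. Hence, for a covering $\pi:N'\to N$, a hypersurface $S$ is Cauchy in $N$ if and only if $\pi^{-1}(S)$ is Cauchy in $N'$.

**Lemma 4.** *To prove that $N$ is absorbing, it suffices to treat Cauchy extensions $U\subset W$ with $U$ and $W$ simply connected. Consequently $X$ is absorbing, and a spacetime covered by an absorbing spacetime is absorbing.*

*Proof.* Let $U\subset W$ be any Cauchy extension, $f:U\to N$ a conformal map, and $\pi:\widetilde W\to W$ the universal covering. Since $U\subset W$ is a homotopy equivalence, $\widetilde U=\pi^{-1}(U)$ is connected and simply connected. Also, $\widetilde U\subset\widetilde W$ is a Cauchy extension.

Extend $f\circ\pi$ to $\widetilde W$. The extension is invariant under deck transformations on $\widetilde U$, hence everywhere by (F1). So it descends to $W$.

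Now (F1) shows that $X$ is absorbing. For the last assertion, take $U$ simply connected, lift $f$ to the absorbing cover, extend, and project. ∎

In §4, simple connectivity served only to obtain $D$ and to extend it to $W$. Since $X$ is absorbing, **Theorem A holds for every developable $M$**, with the same proof.

**Lemma 5.** *The spacetime $\Omega$ of §4 is absorbing.*

*Proof.* Let $U\subset W$ be a Cauchy extension, let $f:U\to\Omega$ be conformal, and let $b:U\to B$ be the first component of $f$. Extend $\Phi\circ f$ to $D'=(\xi',\theta'):W\to X$. Let $\Sigma$ be a smooth spacelike Cauchy hypersurface of $U$, and let $r':W\to\Sigma$ be the retraction along $D'^*\partial_t$. As in (2), set
$$F=(b\circ r',\ \theta'):W\longrightarrow E.$$
Then $\Phi\circ F=(\xi'\circ r',\theta')=D'$, so $F$ is conformal.

The map $f$ sends $D'^*\partial_t$ to $\partial_t$. So $b$ is constant on the integral curves in $U$, each of which meets $\Sigma$. Hence $F|_U=f$. Finally, Lemma 1(a) and (1) give $F(W)\subset\mathcal C_E(f(\Sigma))\subset\Omega$. ∎

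### Proof of Theorems B and D

Let $V$ be GH, with a smooth spacelike Cauchy hypersurface $S_0$. Let $M$ be its universal cover, with deck group $\Gamma$. Apply §4 with $S$ the preimage of $S_0$.

By Lemma 5, each $\gamma\in\Gamma$, viewed as a map $M\to\Omega$, extends to a conformal map $\Omega\to\Omega$. By (F1) these extensions form an action of $\Gamma$. On $A=S$ it is the deck action, which is free and properly discontinuous.

*The action on $\Omega$ is properly discontinuous.* This step follows [Sm1]. Let $K\subset\Omega$ be compact, take $L$ from Lemma 3(b), and suppose that $p$ and $\gamma p$ lie in $K$. An inextendible causal curve $c$ of $\Omega$ through $p$ meets $A$ at a point $a\in L$. The curve $\gamma c$ shows that $\gamma a\in L$ too. Thus $\gamma L\cap L\neq\emptyset$, which holds for only finitely many $\gamma$.

*The action is free.* The stabiliser $G$ of a point $p$ is now known to be finite. The vector field $\sum_{\gamma\in G}\gamma_*\partial_t$ on $\Omega$ is future timelike and $G$-invariant. So $G$ fixes every point of its integral curve through $p$. That curve meets $A$, and therefore $G$ is trivial.

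It follows that $\widehat V=\Gamma\backslash\Omega$ is a spacetime. It contains $V=\Gamma\backslash M$ and has $S_0=\Gamma\backslash A$ as a Cauchy hypersurface. It is absorbing by Lemmas 4 and 5. Corollary 2 now gives Theorem B.

If $V$ is maximal, then $V=\widehat V$ is absorbing. If $V$ is absorbing, Corollary 2 with $M=N=V$ shows that it is maximal. Finally, a conformal map $U\to V\subset\widehat V$ extends to $\widehat U$ because $\widehat V$ is absorbing, and the extension is unique by (F1). This proves Theorem D. ∎

### Proof of Theorem C

The set $U$ is GH, because it has no closed causal curves and its causal diamonds are diamonds of $V$, hence compact. Let $\Sigma$ be a Cauchy hypersurface of $U$, and so of $\widehat U$. Since $U$ is causally convex in $V$, and $V$ is causally convex in $\widehat V$, the set $\Sigma$ is acausal in $\widehat V$.

By Theorem D, the inclusion $U\subset V$ extends to a conformal map $\widehat U\to\widehat V$. By Lemma 1(b), this map is an embedding with causally convex open image. ∎

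If $U$ is disconnected, define $\widehat U$ and the extension component by component. The conclusion is unchanged, since the proof of Lemma 1 does not use connectedness.
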